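\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\abar}{\bar{a}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Catenoids and Helicoids in Hyperbolic Space]
{Short Proofs of the Stability and Least Area Theorems for
Catenoids and Helicoids in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10}

\begin{abstract}
We give short, elementary proofs of three theorems of B.~Wang on the
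spherical catenoids $\CC_a$ and the helicoids $\Hcal_{\abar}$ in $\HH^3$.
\begin{enumerate}
\item $\CC_a$ has Morse index one for $a<a_c$ and is stable for $a\geq a_c$.
\item $\CC_a$ is of least area exactly when $a\geq a_L$, where
      $a_c<a_L<\log 3$.
\item $\Hcal_{\abar}$ is stable for $\abar\leq\coth a_c$ and has infinite
      index otherwise.
\end{enumerate}
All three rest on one observation: the quotient of the even and the odd
invariant Jacobi field is an explicit function which visibly decreases in
both of its variables. The least area property then follows from the
Cauchy--Schwarz inequality, without any existence or regularity theory.
\end{abstract}

\maketitle

%====================================================================
\section{Introduction}

In Euclidean space the catenoid and the helicoid are unique up to
similarity, and neither is stable. In the hyperbolic space $\HH^3$ there is
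no scaling, and each becomes a one-parameter family: the spherical catenoids
$\CC_a$, whose neck has radius $a>0$, and the helicoids $\Hcal_{\abar}$,
which turn through the angle $\abar\geq0$ per unit length of the axis (see
\S\ref{subsec:surfaces}). Stability now depends on the parameter.

Ranges of stability and of instability were found by Mori
\cite{Mor81,Mor82}, do Carmo and Dajczer \cite{dCD83} and Seo \cite{Seo11}.
B\'erard and Sa Earp \cite{BSE09,BSE10} showed that the stability of $\CC_a$
is decided by the sign of $\varrho'(a)$, where $2\varrho(a)$ is the distance
between the two planes asymptotic to its ends, and they saw numerically that
this sign changes once. Wang \cite{Wan16} proved that it does, which gives
the first theorem.

\begin{theorem}[\cite{BSE10,Wan16}]\label{thm:catenoid}
The function $\varrho$ has exactly one critical point $a_c\approx0.49577$.
\begin{enumerate}
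\item If $0<a<a_c$, then $\CC_a$ is unstable and has Morse index one.
\item If $a\geq a_c$, then $\CC_a$ is globally stable.
\end{enumerate}
\end{theorem}

In the same paper Wang showed that $\CC_a$ is of least area in the sense of
Meeks and Yau for $a\geq a_l\approx1.10055$. He later obtained the sharp
threshold $a_L\approx0.847486$, together with absolute minimization
\cite{Wan20}. The area of a catenoid had been compared with that of two
planes in the physics literature \cite{OZ00,KZ14}, where this threshold was
found numerically. We prove the sharp form.

\begin{theorem}[\cite{Wan16,Wan20}]\label{thm:area}
There is a constant $a_L\in(a_c,\log3)$ such that $\CC_a$ is a least area
minimal surface in the sense of Meeks and Yau if and only if $a\geq a_L$.
For these $a$, every compact subdomain of $\CC_a$ minimizes area among all
surfaces with the same boundary, of any topological type, orientable or not.
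\end{theorem}

\begin{remark}
Theorem~\ref{thm:area} covers every $a\geq a_l$. Indeed
$1/\cosh(\log3)=3/5$, whereas $a_l$ is defined by
\[
 \frac1{\cosh a_l}
 =1-\int_0^1\Big(\frac1{\sqrt{1-t^4}}-1\Big)\frac{dt}{t^2}
 =\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}=0.59907\ldots<\frac35\ .
\]
\end{remark}

The third theorem closes the gap between Mori's two ranges for helicoids.

\begin{theorem}[\cite{Wan16}]\label{thm:helicoid}
Let $\abar_c=\coth a_c\approx2.1797$.
\begin{enumerate}
\item If $0\leq\abar\leq\abar_c$, then $\Hcal_{\abar}$ is globally stable.
\item If $\abar>\abar_c$, then $\Hcal_{\abar}$ is unstable and has infinite
      Morse index.
\end{enumerate}
\end{theorem}

The contribution of this paper lies in the proofs. In \cite{Wan16},
Theorem~\ref{thm:catenoid} comes from sign estimates for $\varrho'$ and
$\varrho''$ on two overlapping intervals, and the upper bound on the index is
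quoted. The least area theorem uses the Meeks--Yau theory of minimizing
annuli \cite{MY82}, a reflection argument, and a study of the envelope of the
unstable catenaries; the sharp form in \cite{Wan20} builds on these
arguments. Theorem~\ref{thm:helicoid} is reduced to the stability of three
different types of catenoids. None of these ingredients is needed here.
Apart from the minimality of the surfaces, we use only textbook facts.

\medskip
\noindent\textbf{Outline of the proofs of the theorems.}
Everything is read off from the function
\begin{equation}\label{eq:Phi}
 \Phi(\abar,s)=\coth s-\int_0^{\tanh s}
 \frac{\sqrt{(1-t^2)(1+\abar^2t^2)}-1}{t^2}\,dt\ ,
\end{equation}
which decreases in $\abar$ and in $s>0$. It is the quotient of the even and
the odd invariant Jacobi field on $\Hcal_{\abar}$, and also on $\CC_a$ when
$\abar=\coth a$. So these surfaces are stable exactly when
$\Phi(\abar,\infty)\geq0$, and there is a single threshold.

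For Theorem~\ref{thm:area} we cut a competitor by the half-planes bounded by
the axis. The Cauchy--Schwarz inequality bounds the contribution of each
slice in terms of its distance $b$ from the axis. The monotonicity of $\Phi$
shows that this bound is smallest either at $b=a$, which gives the catenoid,
or at $b=0$, which gives two disks.

Several of the tools are borrowed. The pair of Jacobi fields, its relation to
$\varrho'$, and the separation of rotational modes are as in B\'erard and
Sa Earp \cite{BSE09,BSE10}, who follow Lindel\"of. The local isometry between
catenoids and helicoids is in \cite{dCD83} and was applied to stability in
\cite{Wan16}. Slicing is a standard way to prove minimization (compare
\cite{Law98}). Our estimate for one slice is a hyperbolic version of the
classical comparison between the catenary and Goldschmidt's solution (see
\cite{Bli25}). What we add is the use of \eqref{eq:Phi} and its two
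monotonicities, which make these classical tools sufficient.

\medskip
\noindent\textbf{Plan of the paper.}
Notation is fixed in \S\ref{sec:prelim}. The three theorems are proved in
\S\ref{sec:catenoid}, \S\ref{sec:area} and \S\ref{sec:helicoid}. In
\S\ref{sec:technical} we compare two meanings of the word ``stable'', which
differ only at the critical parameter.

%====================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Basic theory of minimal surfaces}\label{subsec:basic}

A two-sided minimal surface $\Sigma\subset\HH^3$, with second fundamental
form $A$ and Gauss curvature $\kappa$, has Jacobi operator and index form
\[
 \Lcal=\Delta+V,\qquad Q(f)=\int_\Sigma\big(|\nabla f|^2-Vf^2\big),
 \qquad V=|A|^2-2=-2\kappa-4\ .
\]
The last equality is the Gauss equation; it shows that $\Lcal$ depends only
on the induced metric. Solutions of $\Lcal\phi=0$ are \emph{Jacobi fields}.
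The normal component of a Killing field is a Jacobi field, and so is the
normal velocity of a family of minimal immersions. For smooth $\phi$ and
$h\in C_0^\infty(\Sigma)$, integration by parts gives Jacobi's identity
\begin{equation}\label{eq:Jacobi}
 Q(\phi h)=\int_\Sigma\big(\phi^2|\nabla h|^2-h^2\phi\,\Lcal\phi\big)\ .
\end{equation}

We call $\Sigma$ \emph{globally stable} if $-\Lcal$ has positive first
Dirichlet eigenvalue on every compact subdomain (see also
\S\ref{sec:technical}). By \eqref{eq:Jacobi}, this holds if there is a
positive Jacobi field. The \emph{Morse index} is the supremum of the
dimensions of the subspaces of $C_0^\infty(\Sigma)$ on which $Q$ is negative
definite, and $\Sigma$ is \emph{unstable} if its index is positive.

Subdomains have piecewise smooth boundary. A \emph{surface spanning} a
disjoint union $\Gamma$ of closed curves is a Lipschitz map from a compact
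$2$-manifold to $\HH^3$ that takes the boundary homeomorphically onto
$\Gamma$. It may be disconnected or nonorientable, and its area is counted
with multiplicity. Following \cite{MY82,Wan16}, a complete minimal annulus
$\Sigma$ is of \emph{least area in the sense of Meeks and Yau} if every
compact annulus $S\subset\Sigma$ that carries the fundamental group satisfies
\begin{enumerate}
\item[(i)] $\Area(S)\leq\Area(S')$ for every annulus $S'$ spanning
      $\partial S$;
\item[(ii)] $\Area(S)<\Area(D_1)+\Area(D_2)$, where $D_1,D_2$ are least area
      disks spanning the two components of $\partial S$.
\end{enumerate}

\subsection{Helicoids and spherical catenoids}\label{subsec:surfaces}

Write the points of the hyperboloid model as
$(\cosh y\cosh x,\,\cosh y\sinh x,\,\sinh y\cos\theta,\,\sinh y\sin\theta)$.
Then $y\geq0$ is the distance to a geodesic, the \emph{axis}, and the metric
is
\[
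 \cosh^2y\,dx^2+dy^2+\sinh^2y\,d\theta^2\ .
\]
The two families below are complete minimal surfaces
\cite{Mor81,Mor82,dCD83}.

The \emph{helicoid} $\Hcal_{\abar}$ is given by
$(x,y,\theta)=(v,s,\abar v)$ for $(s,v)\in\R^2$; here we let $y$ take both
signs. Its induced metric is
\begin{equation}\label{eq:metric}
 ds^2+w^2dv^2,\qquad w=w(s)=\sqrt{\cosh^2s+\abar^2\sinh^2s}\ .
\end{equation}

Put $c(y)=\sinh y\cosh y$. The \emph{spherical catenoid} $\CC_a$ is the
surface of revolution $x=\pm\rho(a,y)$, $y\geq a$, where
\begin{equation}\label{eq:rho}
 \rho(a,y)=\int_a^y\frac{c(a)\,dt}{\cosh t\,\sqrt{c(t)^2-c(a)^2}}\ ,
 \qquad\varrho(a)=\rho(a,\infty)\ .
\end{equation}
Its profile curve, the \emph{catenary}, is parametrized by arc length
$s\in\R$ through
\begin{equation}\label{eq:catenary}
 \cosh2y=\cosh2a\cosh2s,\qquad
 x=\int_0^s\frac{c(a)\,ds}{c(y)\cosh y}\ .
\end{equation}
Indeed, for $s\geq0$ these formulas give the unit vector
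\begin{equation}\label{eq:tangent}
 (x_s\cosh y,\ y_s)=\frac1{c(y)}\Big(c(a),\ \sqrt{c(y)^2-c(a)^2}\Big)\ ,
\end{equation}
in agreement with \eqref{eq:rho}. Both $x$ and $y$ are smooth in $(a,s)$, and
they are respectively odd and even in $s$. The first equation in
\eqref{eq:catenary} can be rewritten as
\begin{equation}\label{eq:radius}
 \sinh y=w(s)\sinh a,\qquad\text{with }\abar=\coth a\ .
\end{equation}
Thus the metric $ds^2+\sinh^2y\,d\theta^2$ of $\CC_a$ is again
\eqref{eq:metric}, with $\abar=\coth a$ and $v=\theta\sinh a$.

%====================================================================
\section{Stability of Spherical Catenoids}\label{sec:catenoid}

\subsection{Jacobi fields}

For the metric \eqref{eq:metric}, the potential $V$ depends only on $s$ and
is even. A function $f(s)$ is a Jacobi field, on the helicoid and on the
corresponding catenoid alike, exactly when
\begin{equation}\label{eq:ODE}
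 (wf')'+Vwf=0\ .
\end{equation}
Let $Q_0(f)=\int_\R(f'^2-Vf^2)\,w\,ds$ be the associated quadratic form.

In the orthonormal frame $(\partial_x/\cosh s,\ \partial_\theta/\sinh s)$,
the unit normal of $\Hcal_{\abar}$ is $(-\abar\sinh s,\ \cosh s)/w$. The
Killing field $\partial_\theta$ therefore gives the odd solution
\[
 \zeta(s)=\frac{\sinh s\cosh s}{w(s)}
\]
of \eqref{eq:ODE}. Since $\sqrt{(1-t^2)(1+\abar^2t^2)}=w/\cosh^2s$ at
$t=\tanh s$, differentiation of \eqref{eq:Phi} gives
\begin{equation}\label{eq:Phi_s}
 \Phi_s=-\frac{w}{\sinh^2s\cosh^2s}=-\frac1{w\zeta^2}\ .
\end{equation}
By reduction of order, $\xi=\zeta\Phi$ is a second solution for $s\neq0$.
It is even, and $\zeta\coth s=\cosh^2s/w$ shows that it extends smoothly
with $\xi(0)=1$. Hence
\begin{equation}\label{eq:xi}
 \xi=\zeta\Phi\ \text{ is the unique even solution of \eqref{eq:ODE} with }
 \xi(0)=1\ .
\end{equation}

\begin{lemma}\label{lem:key}
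For $\abar\geq0$ and $0<s\leq\infty$, the function $\Phi(\abar,s)$ is
strictly decreasing in each variable. The function $\Phi(\cdot,\infty)$ has a
unique zero $\abar_c$, and $\abar_c>\sqrt2$. Moreover:
\begin{enumerate}
\item if $\abar\leq\abar_c$, then $\Phi(\abar,s)>0$ for $0<s<\infty$, and so
      $\xi>0$ on $\R$;
\item if $\abar>\abar_c$, then $Q_0(f)<0$ for some $f\in C_0^\infty(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity in $\abar$ is visible in \eqref{eq:Phi}, and monotonicity in $s$
is \eqref{eq:Phi_s}. For $0<t<1$ the integrand in \eqref{eq:Phi} is less than
$\abar^2/2$, and it increases to $\infty$ with $\abar$. So the continuous
function $\Phi(\cdot,\infty)$ is positive at $\sqrt2$ and tends to $-\infty$.
This gives $\abar_c$, and (1) follows.

If $\abar>\abar_c$, then $\Phi(\abar,\cdot)$ decreases from $+\infty$ to a
negative limit, so $\xi(\pm z)=0$ for some $z>0$. Thus $0$ is a Dirichlet
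eigenvalue of $Q_0$ on $[-z,z]$, and the first eigenvalue on any larger
interval is negative.
\end{proof}

Define $a_c$ by $\coth a_c=\abar_c$. Since $\coth(\log3)=5/4<\sqrt2$, we have
$a_c<\log3$. For $R>a$, let $s(a,R)>0$ be the parameter at which the catenary
reaches $y=R$. By \eqref{eq:catenary}, it is a decreasing function of $a$.

\begin{lemma}\label{lem:rho}
For $0<a<R$ we have
\begin{align}
 \rho_a(a,R)&=-\frac{\sinh a}{\cosh2a}\,\Phi\big(\coth a,\,s(a,R)\big)\ ,
 \label{eq:rho_a}\\
 \varrho'(a)&=-\frac{\sinh a}{\cosh2a}\,\Phi(\coth a,\infty)\ .
 \label{eq:varrho'}
\end{align}
\end{lemma}

\begin{proof}
The normal velocity of the family \eqref{eq:catenary} is
$(x_sy_a-y_sx_a)\cosh y$. It is a Jacobi field that depends only on $s$, is
even, and equals $1$ at $s=0$. By \eqref{eq:xi} it is $\zeta\Phi$. For $s>0$
we have $x=\rho(a,y)$, hence $x_sy_a-y_sx_a=-\rho_ay_s$. Using
\eqref{eq:radius} and $w'=(1+\abar^2)\zeta$, we get
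\[
 \zeta\Phi=-\rho_a\,(\sinh y)_s=-\rho_a\,w'\sinh a
 =-\rho_a\,\frac{\cosh2a}{\sinh a}\,\zeta\ ,
\]
which is \eqref{eq:rho_a}. As $R\to\infty$, the right side of
\eqref{eq:rho_a} converges locally uniformly in $a$, and \eqref{eq:varrho'}
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:catenoid}}

By \eqref{eq:varrho'} and Lemma~\ref{lem:key}, $\varrho'$ is positive on
$(0,a_c)$ and negative on $(a_c,\infty)$. If $a\geq a_c$, then $\xi$ is a
positive Jacobi field, so $\CC_a$ is globally stable. If $a<a_c$, the
function $f(s)$ of Lemma~\ref{lem:key}(2) has
$Q(f)=2\pi\sinh a\cdot Q_0(f)<0$, so $\CC_a$ is unstable.

To see that the index is at most one, we show that $Q\geq0$ on the hyperplane
of those $f\in C_0^\infty(\CC_a)$ that have mean zero on the neck $s=0$.
Write $f=f_0+f_1$, where $f_0(s)$ is the mean of $f(s,\cdot)$. Then
$Q(f)=Q(f_0)+Q(f_1)$. Since $f_0(0)=0$, the quotient $f_0/\zeta$ is smooth,
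and \eqref{eq:Jacobi} with $\phi=\zeta$ gives $Q(f_0)\geq0$.

Let $r=\sinh y$. Then $V=2r''/r-4$, and $(r^2)''=4r^2+2$ by
\eqref{eq:catenary}. Hence
\[
 r^3\Lcal(1/r)=r'^2+rr''-4r^2=1-2r^2\leq1\ .
\]
Now \eqref{eq:Jacobi} with $\phi=1/r$ and $h=rf_1$ gives
$Q(f_1)\geq\int_{\CC_a}r^{-4}(h_\theta^2-h^2)$. This is nonnegative by
Wirtinger's inequality, because $h$ has mean zero on every circle
$s=\text{const}$. \qed

%====================================================================
\section{Least Area Spherical Catenoids}\label{sec:area}

For $R>a$ let $\Sigma_R=\CC_a\cap\{y\leq R\}$. Its two boundary circles bound
totally geodesic disks of total area $4\pi(\cosh R-1)$. Define $\delta(a,R)$
by
\[
 4\pi\,\delta(a,R)=\Area(\Sigma_R)-4\pi(\cosh R-1)\ .
\]

\begin{lemma}\label{lem:disks}
As $R\to\infty$, the function $\delta(a,R)$ increases strictly to a finite
limit $\delta(a)$. We have $\delta(a)\to0$ as $a\to0$, and $\delta(a)<0$ for
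$a\geq\log3$.
\end{lemma}

\begin{proof}
We have $\delta(a,R)=1-\cosh R+\int_0^{s(a,R)}\sinh y\,ds$, which increases
strictly with $R$ because $y_s<1$. Put $m=\sqrt{\cosh2a}$. By
\eqref{eq:catenary},
\[
 \cosh^2y=m^2\sinh^2s+\cosh^2a,\qquad \sinh^2y=m^2\cosh^2s-\cosh^2a\ .
\]
The first identity shows that $\cosh R-m\sinh s(a,R)\to0$. Together with the
second, this gives
\[
 \delta(a)=1-\int_0^\infty(m\cosh s-\sinh y)\,ds
 =1-\int_0^\infty\frac{\cosh^2a\ ds}{m\cosh s+\sinh y}\ .
\]
As $a\to0$, the last integral tends to $\int_0^\infty e^{-s}ds=1$ by
dominated convergence. Since $\sinh y<m\cosh s$, we also have
\[
 \delta(a)<1-\frac{\pi\cosh^2a}{4m}=1-\frac\pi8\Big(m+\frac1m\Big)\ .
\]
If $a\geq\log3$, then $m\geq\sqrt{41}/3>2.1$, so $m+1/m>2.57>8/\pi$.
\end{proof}

Next we show that the two disks are the only competitor that matters.

\begin{proposition}\label{prop:slice}
Let $R>a\geq a_c$, and let $M$ be any surface spanning $\partial\Sigma_R$.
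Then
\[
 \Area(M)\geq\min\{\Area(\Sigma_R),\ 4\pi(\cosh R-1)\}\ .
\]
If the two boundary circles belong to different components of $M$, then
$\Area(M)\geq4\pi(\cosh R-1)$.
\end{proposition}

\begin{proof}
For a curve $\gamma$ in a half-plane $\theta=\text{const}$, set
\[
 L(\gamma)=\int_\gamma\sinh y\,d\ell,\qquad
 d\ell^2=\cosh^2y\,dx^2+dy^2\ .
\]
The half-plane meets $\partial\Sigma_R$ at the two points
$p_\pm=(\pm\rho(a,R),R)$. For $0\leq b\leq R$ and $y\geq b$, put
\[
 g(b,y)=\frac{\sqrt{c(y)^2-c(b)^2}}{\cosh y}\ ,\qquad
 F(b)=c(b)\rho(a,R)+\int_b^Rg(b,y)\,dy\ .
\]
The function $F$ is continuous, and $F(0)=\cosh R-1$.

\begin{claim}\label{claim:CS}
If $\gamma$ joins $p_-$ to $p_+$ and $b=\min_\gamma y$, then
$L(\gamma)\geq2F(b)$. Moreover $\Area(\Sigma_R)=4\pi F(a)$.
\end{claim}

The vector $(c(b)/\cosh y,\ g(b,y))$ has length $\sinh y$. Pairing it with
$(\cosh y\,dx,\ |dy|)$, we obtain from the Cauchy--Schwarz inequality
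\[
 \sinh y\,d\ell\geq c(b)\,dx+g(b,y)\,|dy|\ .
\]
Along $\gamma$, the total change of $x$ is $2\rho(a,R)$, and $y$ crosses
$[b,R]$ at least twice. Integration gives $L(\gamma)\geq2F(b)$. For the
catenary of $\Sigma_R$ we have $b=a$, and equality holds by
\eqref{eq:tangent}. Rotating it gives $\Area(\Sigma_R)=2\pi\cdot2F(a)$.

\begin{claim}\label{claim:min}
$F(b)\geq\min\{F(0),F(a)\}$ for $0\leq b\leq R$.
\end{claim}

We have $g(y,y)=0$ and $\partial_bg(b,y)=-c'(b)\rho_y(b,y)$. So Fubini's
theorem gives $\int_b^Rg(b,y)\,dy=\int_b^Rc'(t)\rho(t,R)\,dt$, and therefore
\begin{equation}\label{eq:F'}
 F'(b)=c'(b)\big(\rho(a,R)-\rho(b,R)\big),\qquad 0<b<R\ .
\end{equation}
As $b$ grows, both $\coth b$ and $s(b,R)$ decrease. By Lemma~\ref{lem:key},
$\Phi(\coth b,s(b,R))$ is strictly increasing in $b$, and it is positive at
$b=a$. By \eqref{eq:rho_a}, there is thus $b_0\in[0,a)$ such that
$\rho(\cdot,R)$ increases on $(0,b_0)$ and decreases on $(b_0,R)$. Hence
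$F'>0$ on $(a,R)$, while on $(0,a)$ the sign of $F'$ can change only from
positive to negative. So $F$ attains its minimum at $0$ or at $a$, as
claimed.

\smallskip
Now we slice $M$. We may assume that the map $M\to\HH^3$ is smooth and
restricts to a diffeomorphism on the boundary: attach a collar mapped into
$\partial\Sigma_R$, which has no area, and mollify, which changes the area
arbitrarily little. Regard $x,y,\theta$ as functions on
$M^*=\{y>0\}\subset M$, and let $\Gamma_\theta$ denote the level sets of
$\theta$. Since $|\nabla\theta|=1/\sinh y$ in $\HH^3$, the coarea formula
gives
\begin{equation}\label{eq:coarea}
 \Area(M)\geq\int_0^{2\pi}L(\Gamma_\theta)\,d\theta\ .
\end{equation}
By Sard's theorem, almost every $\Gamma_\theta$ is a $1$-manifold, closed as
a subset of $M^*$, whose boundary is $\{p_-,p_+\}$. There are two cases.
\begin{itemize}
\item One component joins $p_-$ to $p_+$. Then
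      $L(\Gamma_\theta)\geq2\min\{F(0),F(a)\}$ by Claims~\ref{claim:CS}
      and~\ref{claim:min}.
\item The points $p_\pm$ lie on two different components, which are then
      noncompact. On each of them $\inf y=0$, because the sets
      $\{y\geq\varepsilon\}\subset M$ are compact. Hence
      $L(\Gamma_\theta)\geq2\int_0^R\sinh y\,dy=2F(0)$.
\end{itemize}
If the boundary circles belong to different components of $M$, only the
second case occurs. Both assertions now follow from \eqref{eq:coarea}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:area}]
Suppose that $a\geq a_c$ and $\delta(a)\leq0$. By Lemma~\ref{lem:disks}, this
holds for all $a\geq\log3$, and it implies $\delta(a,R)<0$ for every $R>a$.
Let $S\subset\CC_a$ be a compact subdomain, and let $S'$ span $\partial S$.
Choose $R$ so that $S$ lies in the interior of $\Sigma_R$, and let $M$ be the
surface obtained from $\Sigma_R$ by replacing $S$ with $S'$. By
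Proposition~\ref{prop:slice},
\[
 \Area(S')-\Area(S)=\Area(M)-\Area(\Sigma_R)\geq0\ .
\]
So $S$ minimizes area among all spanning surfaces, and in particular (i)
holds. If $S$ is an annulus carrying the fundamental group and $S'$ is a pair
of disks, then $M$ is also a pair of disks. In this case
Proposition~\ref{prop:slice} gives
$\Area(S')-\Area(S)\geq-4\pi\delta(a,R)>0$, which is (ii).

Conversely, if $\delta(a)>0$, then $\Sigma_R$ violates (ii) for large $R$.

It remains to find the sign of $\delta(a)$. Claim~\ref{claim:CS} and
\eqref{eq:F'} hold for every $a>0$, and they give
\[
 \delta(a,R)=F(a)-F(0)=c(a)\rho(a,R)-\int_0^ac'(b)\rho(b,R)\,db\ .
\]
Thus $\partial_a\delta(a,R)=c(a)\rho_a(a,R)$. Letting $R\to\infty$ as in
Lemma~\ref{lem:rho}, we get $\delta'(a)=c(a)\varrho'(a)$. So $\delta$
increases strictly from $0$ on $(0,a_c]$, decreases strictly afterwards, and
is negative at $\log3$. It therefore has a unique zero $a_L\in(a_c,\log3)$,
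and $\delta(a)\leq0$ exactly when $a\geq a_L$.
\end{proof}

%====================================================================
\section{Stability of Helicoids}\label{sec:helicoid}

\begin{proof}[\bf Proof of Theorem~\ref{thm:helicoid}]
If $0\leq\abar\leq\abar_c$, then $\xi$ is a positive Jacobi field by
Lemma~\ref{lem:key}(1), so $\Hcal_{\abar}$ is globally stable.

If $\abar>\abar_c$, take $f$ as in Lemma~\ref{lem:key}(2). For
$\chi\in C_0^\infty(\R)$, the metric \eqref{eq:metric} gives
\[
 Q\big(f(s)\chi(v)\big)
 =Q_0(f)\int_\R\chi^2\,dv+\int_\R\frac{f^2}{w}\,ds\int_\R\chi'^2\,dv\ .
\]
This is negative once a nonzero $\chi(v)$ is replaced by $\chi(v/n)$ with $n$
large. Translating in $v$, we obtain infinitely many functions with disjoint
supports on which $Q$ is negative. So the index is infinite.
\end{proof}

\begin{remark}
An integration by parts in \eqref{eq:Phi} and the substitution
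$t=\cos\varphi$ give
\[
 \Phi(\abar,\infty)=\sqrt{1+\abar^2}\,\big(2E(k)-K(k)\big),\qquad
 k=\frac{\abar}{\sqrt{1+\abar^2}}\ ,
\]
where $K$ and $E$ are the complete elliptic integrals. The root
$k\approx0.9089086$ of $K=2E$ yields the stated values of $\abar_c$ and
$a_c$. Descriptions of these surfaces and their critical parameters by
elliptic functions are known; see \cite{KZ14,Pas16}.
\end{remark}

%====================================================================
\section{A Technical Lemma}\label{sec:technical}

Let $\lambda_1(\Sigma)$ be the infimum of $Q(f)/\int_\Sigma f^2$ over nonzero
$f\in C_0^\infty(\Sigma)$. In \cite{Wan16} global stability is defined by
$\lambda_1(\Sigma)>0$, but it is verified by exhibiting a positive Jacobi
field, which gives the property of \S\ref{subsec:basic}. The following lemma,
not used above, shows that the strict inequality also holds away from the
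critical parameter. At the critical parameter it fails, so there the theorems
must be read as in \S\ref{subsec:basic}.

\begin{lemma}
Let $\Sigma$ be $\Hcal_{\abar}$, or $\CC_a$ with $\abar=\coth a$. Then
$\lambda_1(\Sigma)>0$ if $\abar<\abar_c$, and $\lambda_1(\Sigma)=0$ if
$\abar=\abar_c$.
\end{lemma}

\begin{proof}
By \eqref{eq:Jacobi}, $\lambda_1(\Sigma)$ is the infimum of
$\int|\nabla h|^2d\mu\big/\int h^2d\mu$, where $d\mu=\xi^2w\,ds\,dv$. Both
$w$ and $\zeta$ are comparable to $e^s$ as $s\to\infty$.

If $\abar<\abar_c$, then $\Phi(\abar,\infty)>0$, so $\xi^2w$ is comparable to
$\cosh3s$ on $\R$. The identity
$3\int h^2\cosh3s\,ds=-2\int hh_s\sinh3s\,ds$ and the Cauchy--Schwarz
inequality give $9\int h^2\cosh3s\,ds\leq4\int h_s^2\cosh3s\,ds$. Hence
$\lambda_1(\Sigma)>0$.

If $\abar=\abar_c$, then $\Phi=O(e^{-3s})$ by \eqref{eq:Phi_s}, so $\xi^2w$
is integrable on $\R$. Fix $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. Take
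$h=\chi(s/n)$ on the catenoid and $h=\chi(s/n)\chi(v/n)$ on the helicoid. The
quotient is then $O(n^{-2})$, so $\lambda_1(\Sigma)=0$.
\end{proof}

%====================================================================
\end{document}
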